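\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\ACK}{\mathrm{ACK}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\aco}{\operatorname{aco}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
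\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Asplund spaces and the Bishop--Phelps--Bollob\'as theorem]{Asplund spaces and the converse of the Bishop--Phelps--Bollob\'as theorem for operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Operators from an Asplund space into a space $C(K)$, a uniform algebra or, more generally, a space with $\ACK_\rho$ structure are known to satisfy the Bishop--Phelps--Bollob\'as theorem. We prove the converse: a real or complex Banach space $X$ is Asplund if and only if $(X,C(K))$ has the Bishop--Phelps--Bollob\'as property for every compact $K$ and every equivalent norm on $X$. For separable $X$ it is enough to test the Cantor set. Likewise, the Asplund operators form the largest operator ideal whose $C(K)$-valued members can always be approximated by norm attaining operators. For a fixed domain, in contrast, density of norm attaining operators into $C(K)$ and into uniform algebras holds beyond the Asplund and Radon--Nikod\'ym cases. We prove it for a class which contains all Asplund spaces and all spaces with the point of continuity property, and which is stable under subspaces and $\ell_p$-sums. For instance, density holds for every renorming of $\ell_1(c_0)$, while it fails for some renorming of $c_0(\ell_1)$.
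\end{abstract}
\maketitle

\section{Introduction}

Throughout, Banach spaces may be real or complex and compact spaces are Hausdorff. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, $L(X,Y)$ for the space of bounded operators, and $\NA(X,Y)$ for the set of those attaining their norm. The symbols $\co$ and $\aco$ denote the convex and the absolutely convex hull, $x^*\otimes y$ is the operator $x\mapsto x^*(x)y$, $\one$ is the constant function, and $\Delta$ is the Cantor set.

Following \cite{AAGM}, we say that $(X,Y)$ has the \emph{Bishop--Phelps--Bollob\'as property} (BPB property) if to each $\eps>0$ there corresponds $\eta>0$ such that, whenever $T\in S_{L(X,Y)}$ and $x\in S_X$ satisfy $\norm{Tx}>1-\eta$, one can find $S\in S_{L(X,Y)}$ and $u\in S_X$ with
\[
\norm{Su}=1,\qquad \norm{u-x}<\eps,\qquad \norm{S-T}<\eps .
\]
Requiring both $T$ and $S$ to lie in an operator ideal $\mathcal I$ gives the BPB property \emph{for operators from} $\mathcal I$.

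In 1979 Johnson and Wolfe \cite{JW} showed that $\NA(X,C(K))$ is dense in $L(X,C(K))$ when $X$ is an Asplund space. Aron, Cascales and Kozhushkina \cite{ACK} strengthened this to the BPB property for Asplund operators into $C(K)$, and Cascales, Guirao and Kadets \cite{CGK} did the same for uniform algebras. These results were unified by Cascales, Guirao, Kadets and Soloviova \cite{CGKS} (see also \cite{CJ}). They introduced the spaces $Y$ with \emph{$\ACK_\rho$ structure}, each of which comes with a $1$-norming set $\Gamma\subset B_{Y^*}$. They called $T\in L(X,Y)$ \emph{$\Gamma$-flat} if each non-empty relatively $w^*$-open subset of $\Gamma$ contains others whose images under $T^*$ have arbitrarily small diameter. All that we need about these notions is contained in the next statement.

\begin{theo}[{\cite[Theorem 3.4 and Sections 2 and 4]{CGKS}}]\label{theo:known}
Let $Y$ have $\ACK_\rho$ structure with associated set $\Gamma$, and let $X$ be any Banach space.
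\begin{enumerate}
\item If all operators in $L(X,Y)$ are $\Gamma$-flat, then $(X,Y)$ has the BPB property.
\item Asplund operators are $\Gamma$-flat, and $(X,Y)$ has the BPB property for operators from any ideal that consists of Asplund operators.
\end{enumerate}
Every $C(K)$ has this structure, with $\Gamma=\{\delta_t:t\in K\}$. Uniform algebras and spaces with property $\beta$ have it as well.
\end{theo}

Is the Asplund condition the true reason for these theorems? Some hypothesis is needed, because by Schachermayer's example \cite{Sch} the set $\NA(L_1[0,1],C[0,1])$ is not dense. On the other hand, many non-Asplund spaces behave well in their usual norms. This is so for $\ell_1$ \cite{KL} and for all spaces $C(L)$; see \cite{ABC} for real scalars and the recent papers \cite{GMR,DR} for complex ones. If $K$ is extremally disconnected, no hypothesis on the domain is needed at all \cite{ADLM}. So the question should be asked isomorphically. The model is Bourgain's theorem \cite{Bou}: $X$ has the Radon--Nikod\'ym property exactly when norm attaining operators from $X$ into every Banach space are dense for every equivalent norm on $X$. If all range spaces are allowed, the BPB version of this condition holds only in dimension one \cite[Theorem 3.1]{ACKLM}.

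We prove that, for the ranges $C(K)$, \emph{the BPB property in every equivalent norm characterizes the Asplund spaces} (Theorem~\ref{theo:spaces}). In fact, every norm on a non-Asplund space can be approximated by norms for which the property fails. We also prove that \emph{no operator ideal larger than that of Asplund operators can be used in Theorem~\ref{theo:known}}, even if one only asks for approximation by norm attaining operators (Theorem~\ref{theo:ideals}).

For mere density on a fixed space the picture is different. To our knowledge, the only isomorphic conditions on $X$ known to make $\NA(X,C(K))$ dense for all $K$ were the Asplund property and the Radon--Nikod\'ym property. We show that a single weaker condition is enough, also for uniform algebras (Theorem~\ref{theo:density}). It is satisfied by all spaces with the point of continuity property and by spaces such as $c_0\oplus\ell_1$ and $\ell_1(c_0)$.

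The paper is organized as follows. In Section 2 we attach to every non-Asplund operator a convex set on which a maximum cannot be attained near the origin; this is the Basic Lemma. In Section 3 we insert copies of that set into unit balls and obtain the converse theorems. Section 4 contains the density theorem, its consequences, and two questions that we leave open.

Unexplained terminology can be found in \cite{Fab,FHHMZ}.

\section{Non-Asplund operators and the Basic Lemma}

Let $H$ be a subset of a Banach space which carries a second topology $\tau$. We say that $(H,\tau)$ is \emph{fragmented} if each non-empty subset of $H$ has non-empty relatively $\tau$-open subsets of arbitrarily small norm diameter. A Banach space is \emph{Asplund} if its separable subspaces have separable duals, and an operator is \emph{Asplund} if it factors through an Asplund space. Asplund operators form an operator ideal, which is described by the following classical result.

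\begin{theo}[\cite{St2}; see also {\cite[Chapter 1]{Fab}}]\label{theo:stegall}
For $A\in L(X,Y)$ the following are equivalent:
\begin{enumerate}
\item $A$ is an Asplund operator;
\item $(A^*(B_{Y^*}),w^*)$ is fragmented;
\item $(A|_{X_0})^*$ has separable range for every separable closed subspace $X_0\subset X$.
\end{enumerate}
\end{theo}

Let $\tree$ be the set of finite sequences of positive integers, the empty one included. We write $|t|$ for the length of $t$, $t\preceq s$ if $s$ extends $t$, $t\cat s$ for concatenation, and $t^-$ for the immediate predecessor of $t\neq\emptyset$.

The next proposition is a variant of Stegall's construction of Haar systems \cite{St1,St2}; compare also \cite{Bro}. We include a proof, since we need this precise form over both scalar fields.

\begin{pro}\label{pro:tree}
Let $A\in L(X,Y)$ be a non-Asplund operator. Then there are a compact space $G$, an operator $J\in L(Y,C(G))$, a bounded family $(x_t)_{t\in\tree}$ in $X$ and non-empty clopen sets $G_t\subset G$ such that:
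\begin{enumerate}
\item $JAx_t=\chi_{G_t}$ for all $t\in\tree$;
\item $G_s\subset G_t$ if $t\preceq s$, and $G_s\cap G_t=\emptyset$ if $s$ and $t$ are incomparable;
\item every non-empty open subset of $G$ contains some $G_t$.
\end{enumerate}
If $Y$ is separable, $G$ can be taken to be the Cantor set.
\end{pro}

\begin{proof}
For $g\in Y^*$ write $\hat g=A^*g|_{X_0}$, where, by Theorem~\ref{theo:stegall}, the separable subspace $X_0$ is chosen so that $\{\hat g:g\in B_{Y^*}\}$ is not separable. By transfinite induction pick $y_\alpha^*\in B_{Y^*}$, $\alpha<\omega_1$, with $\hat y_\alpha^*$ outside the closed span of its predecessors. Passing to an uncountable subfamily, we may assume that the distance to that span always exceeds some $\delta>0$. Bounded subsets of $(X_0^*,w^*)$ are second countable. So, after discarding countably many indices, every $w^*$-neighbourhood of each $\hat y_\alpha^*$ contains $\hat y_\beta^*$ for uncountably many $\beta$.

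Enumerate $\tree=\{t_0=\emptyset,t_1,t_2,\dots\}$ so that each node comes after its predecessor. By induction on $i$ we choose $g_{t_i}\in\{y_\alpha^*\}$, $x_{t_i}\in X_0$ with $\norm{x_{t_i}}\le1/\delta$, and $e_{t_i}\in\operatorname{span}\{g_{t_j}:j\le i\}$ such that
\begin{equation}\label{eq:biorth}
e_s(Ax_t)=\delta_{st},\qquad e_\emptyset=g_\emptyset,\qquad \bigl\Vert e_{t_i}-(g_{t_i}-g_{t_i^-})\bigr\Vert\le 2^{-i}\quad(i\ge1).
\end{equation}
To start, take any $g_\emptyset$ and any $x_\emptyset\in X_0$ of norm at most $1/\delta$ with $g_\emptyset(Ax_\emptyset)=1$. At step $i\ge1$ put $t=t_i$. Choose $g_t=y^*_\beta$, with $\beta$ larger than all indices used so far, such that
\[
\sum_{j<i}\bigl|(g_t-g_{t^-})(Ax_{t_j})\bigr|\,\norm{e_{t_j}}\le2^{-i}.
\]
The norm of $\hat g_t$ on $\bigcap_{j<i}\ker\hat g_{t_j}$ is its distance to $\operatorname{span}\{\hat g_{t_j}:j<i\}$, so it exceeds $\delta$. Hence this intersection contains some $x_t$ with $\norm{x_t}\le1/\delta$ and $g_t(Ax_t)=1$. Then \eqref{eq:biorth} is preserved by
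\[
e_t\coloneqq g_t-g_{t^-}-\sum_{j<i}(g_t-g_{t^-})(Ax_{t_j})\,e_{t_j}.
\]

Put $f_s\coloneqq\sum_{t\preceq s}e_t$. By \eqref{eq:biorth}, $\norm{f_s-g_s}\le1$, and $f_s(Ax_t)$ equals $1$ if $t\preceq s$ and $0$ otherwise. Let $L\subset2B_{Y^*}$ be the $w^*$-closure of $\{f_s:s\in\tree\}$. On $L$ the function $f\mapsto f(Ax_t)$ is the indicator of a non-empty clopen set $L_t$, and these sets satisfy (ii).

Let $\pi\colon G'\to L$ be the identity of $L$ or, if $Y$ is separable, a continuous surjection from $G'=\Delta$. By Zorn's lemma and compactness there is a minimal closed set $G\subset G'$ meeting every $\pi^{-1}(L_t)$. Define $G_t\coloneqq G\cap\pi^{-1}(L_t)$ and $(Jy)(p)\coloneqq\pi(p)(y)$. Then (i) and (ii) hold, and (iii) follows from minimality. By (ii) and (iii), $G$ has no isolated points. So in the separable case it is homeomorphic to $\Delta$.
\end{proof}

We now fix a non-Asplund operator $A\in L(X,Y)$, together with the objects of Proposition~\ref{pro:tree}, and introduce the notation used in this section and the next one. For $i\in\N$ and $t\in\tree$ abbreviate $x^i_t=x_{i\cat t}$ and $G^i_t=G_{i\cat t}$. Put
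\[
K\coloneqq G^1_\emptyset\times G^2_\emptyset,\qquad (Ry)(p,q)\coloneqq Jy(p)+Jy(q),\qquad T\coloneqq RA\in L(X,C(K)).
\]
If $Y$ is separable, $K$ is homeomorphic to $\Delta$.

By a \emph{pair} we mean $(s,t)\in\tree\times\tree$ with $|s|=|t|\ge1$. Its \emph{colour} $c(s,t)\in\tree$ is the sequence of the same length whose $j$-th term is $1$ if $s_j\le t_j$ and $2$ if $s_j>t_j$. For each pair let $d_{s,t}\coloneqq x^1_s+x^2_t$, so that
\begin{equation}\label{eq:gain}
Td_{s,t}(p,q)=\chi_{G^1_s}(p)+\chi_{G^2_t}(q).
\end{equation}
For each finite sequence $r$ of ones and twos let
\[
w_{r\cat1}\coloneqq x^3_{r\cat1}-x^3_{r\cat2},\qquad w_{r\cat2}\coloneqq-w_{r\cat1}.
\]
Then, for $r\ne\emptyset$, the function $JAw_r$ has norm one and equals $1$ on $G^3_r$. Let $W$ be the closed span of the vectors $w_r$, and note that $T$ vanishes on $W$. With $\kappa\coloneqq2\sup_t\norm{x_t}$, the set
\[
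B_0\coloneqq\{w\in W:\norm{w}\le\kappa,\ \norm{JAw}\le1\}
\]
contains all the $w_r$, and it contains $\theta B_W$ for some $\theta>0$. Finally, define
\[
Q\coloneqq\aco\Bigl((B_0\times\{0\})\cup\bigl\{(w_{c(s,t)},d_{s,t}):(s,t)\text{ a pair}\bigr\}\Bigr)\subset W\times X .
\]
Every $(w,d)\in Q$ satisfies $w\in B_0$, $\norm d\le\kappa$ and $\norm{Td}\le2$.

One may think of $d_{s,t}$ as a gain which is available on a small rectangle of $K$, at the price $w_{c(s,t)}$. Gains with opposite prices accumulate at the same points, so no continuous perturbation can make them all unprofitable. But the prices of the gains available at one point cannot cancel each other. The idea of using the oscillation of $T^*\delta_\omega$ to defeat all small perturbations of $T$ goes back to Schachermayer's example \cite{Sch}.

\begin{lem}[Basic Lemma]\label{lem:basic}
Let $y\in C(K)$, $\eta>0$, $S_1\in L(W,C(K))$ and $S_2\in L(X,C(K))$. Assume that $\norm{(S_2-T)d_{s,t}}\le\frac1{16}$ for every pair $(s,t)$, and put
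\[
M\coloneqq\sup_{(w,d)\in Q}\norm{y+S_1w+\eta S_2d}.
\]
Then every $(w,d)\in Q$ with $\norm w\le\theta/16$ satisfies
\[
\norm{y+S_1w+\eta S_2d}\le M-\eta/5 .
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:lower}
M\ge\norm y+\tfrac{31}{16}\eta .
\end{equation}
Fix $\sigma>0$. By Proposition~\ref{pro:tree}, the open set $\{|y|>\norm y-\sigma\}$ contains a rectangle $G^1_s\times G^2_t$. Extending $s$ and $t$, we may assume that $(s,t)$ is a pair; let $r$ be its colour. Pick $p_n\in G^1_{s\cat n}$ and $q_n\in G^2_{t\cat n}$ for $n\in\N$, and let $p$ and $q$ be cluster points of these two sequences. The point $\omega_1=(p,q)$ lies in the rectangle. Choose a unimodular $\zeta$ with $\bar\zeta y(\omega_1)=|y(\omega_1)|$. Since $w_{r\cat2}=-w_{r\cat1}$, there is $j\in\{1,2\}$ such that $w\coloneqq w_{r\cat j}$ satisfies $\re S_1w(\omega_1)\ge0$. Thus
\[
O\coloneqq\{\omega\in K:\re(\bar\zeta y+S_1w)(\omega)>\norm y-\sigma\}
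\]
is a neighbourhood of $\omega_1$. Consequently $O$ contains points $(p_n,q_l)$ with $n\le l$, and also points $(p_n,q_l)$ with $n>l$. Choose $\omega_2=(p_n,q_l)\in O$ with $c(s\cat n,t\cat l)=r\cat j$, and put $d\coloneqq d_{s\cat n,t\cat l}$. Then $(\zeta w,\zeta d)\in Q$, and $Td(\omega_2)=2$ by \eqref{eq:gain}. Therefore
\[
M\ge\re(\bar\zeta y+S_1w+\eta S_2d)(\omega_2)>\norm y-\sigma+\bigl(2-\tfrac1{16}\bigr)\eta,
\]
which proves \eqref{eq:lower}.

Now fix any $\omega\in K$. The colours of the pairs $(s,t)$ with $\omega\in G^1_s\times G^2_t$ form a chain. By compactness there is a point $o\in G$ belonging to $G^3_{c(s,t)}$ for all such pairs. We claim that
\begin{equation}\label{eq:upper}
\bigl|Td(\omega)-\tfrac12JAw(o)\bigr|\le\tfrac32\qquad\text{for all }(w,d)\in Q .
\end{equation}
It suffices to check this on the generators of $Q$. For them $|JAw(o)|\le1$, and $Td(\omega)\in\{0,1,2\}$. If $Td(\omega)=2$, then $JAw(o)=1$ by the choice of $o$. So \eqref{eq:upper} holds in all cases.

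Put $m\coloneqq M-|y(\omega)|$. By \eqref{eq:lower}, $m\ge\frac{31}{16}\eta$. Since $B_0$ is balanced and $B_0\times\{0\}\subset Q$, we also have $|S_1w(\omega)|\le m$ for every $w\in B_0$. Let $(w,d)\in Q$ with $\norm w\le\theta/16$. Then $16w\in B_0$, so $|S_1w(\omega)|\le m/16$ and $|JAw(o)|\le1/16$. By \eqref{eq:upper} and the hypothesis on $S_2$,
\[
|S_2d(\omega)|\le\tfrac32+\tfrac1{32}+\tfrac1{16}=\tfrac{51}{32}.
\]
Hence
\[
|(y+S_1w+\eta S_2d)(\omega)|\le M-\tfrac{15}{16}m+\tfrac{51}{32}\eta\le M-\tfrac{57}{256}\eta\le M-\eta/5 .
\]
As $\omega$ was arbitrary, the proof is complete.
\end{proof}

\begin{rem}
The product of two pieces of $G$ is used to obtain two disjoint open sets, one for each colour, with a common cluster point. Proposition~\ref{pro:tree} does not guarantee such sets in $G$ itself, since it allows $G$ to be extremally disconnected. In that case $(X,C(G))$ has the BPB property for every $X$ \cite{ADLM}.
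\end{rem}

\section{The converse theorems}

The two theorems below are the main results of the paper.

\begin{theo}\label{theo:spaces}
For a real or complex Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is an Asplund space;
\item $(Z,Y)$ has the BPB property whenever $Z$ is isomorphic to $X$ and $Y$ has $\ACK_\rho$ structure;
\item $(Z,C(K))$ has the BPB property whenever $Z$ is isomorphic to $X$ and $K$ is compact;
\item there is $\lambda>1$ such that $((X,\tn\cdot),C(K))$ has the BPB property for every compact $K$ and every norm with $\tn\cdot\le\norm\cdot\le\lambda\tn\cdot$;
\item $\NA(Z,C(K))$ is dense in $L(Z,C(K))$ whenever $Z$ is isomorphic to $c_0(X)$ and $K$ is compact.
\end{enumerate}
If $X$ is separable, it is enough to take $K=\Delta$ in \textup{(iii)}, \textup{(iv)} and \textup{(v)}.
\end{theo}

\begin{theo}\label{theo:ideals}
For an operator ideal $\mathcal I$ the following are equivalent:
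\begin{enumerate}
\item every operator in $\mathcal I$ is Asplund;
\item $(X,Y)$ has the BPB property for operators from $\mathcal I$, for every $X$ and every $Y$ with $\ACK_\rho$ structure;
\item for every $X$ and every compact $K$, each operator in $\mathcal I(X,C(K))$ is a limit of norm attaining operators.
\end{enumerate}
\end{theo}

The proofs rest on two renormings. In both we denote by $\tn\cdot$ the new norm and also the corresponding operator norm, and we use the following elementary observation.

\medskip\noindent
$(*)$ \emph{Let $B=\overline{\co}(C_1\cup C_2)$, where $C_1$ and $C_2$ are bounded and $C_1$ is convex. If $\norm{S\cdot}$ attains its supremum over $B$ at $u$, and its supremum over $C_2$ is strictly smaller, then $u\in\overline{C_1}$.}

\medskip
The first renorming attaches to the unit ball a sequence of copies of $Q$ in which the gains tend to zero. The copies are separated by a biorthogonal system, as in the renormings of \cite{Sch2}.

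\begin{lem}\label{lem:bpbfails}
Let $A\in L(X,Y)$ be a non-Asplund operator and let $0<\delta\le1/2$. Then there are a compact $K$ and a norm on $X$ with $\tn\cdot\le\norm\cdot\le(1+2\delta)\tn\cdot$ such that $((X,\tn\cdot),C(K))$ fails the BPB property. If $Y$ is separable, one can take $K=\Delta$.
\end{lem}

\begin{proof}
Fix $a\in S_X$ and $\varphi\in S_{X^*}$ with $\varphi(a)=1$, and let $P=I-\varphi\otimes a$. The operator $AP$ differs from $A$ by an operator of rank at most one, so it is not Asplund. Apply Proposition~\ref{pro:tree} to $AP$, and replace $A$ by $AP$ and $x_t$ by $Px_t$. In this way we may use the notation of Section 2 and assume in addition that $Aa=0$ and $\varphi(x_t)=0$ for all $t$.

For $n\in\N$ let $v_n\coloneqq x^{n+3}_\emptyset$, and let $\varphi_n(x)\coloneqq JAx(o_n)$ for some $o_n\in G^{n+3}_\emptyset$. Then $\varphi_n(v_m)=\delta_{nm}$. Each $\varphi_n$ vanishes at $a$, on $W$ and at all $d_{s,t}$, while $T$ vanishes at $a$, on $W$ and at all $v_n$. Choose $\lambda>0$ with $3\lambda\kappa\le\delta$ and $3\lambda\norm{JA}\le\delta$. Put $\eta_n\coloneqq2^{-n-1}$ and
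\[
a_n\coloneqq(1+\delta)a+\lambda v_n,\qquad
C_n\coloneqq\{\zeta a_n+\lambda(w+\eta_nd):|\zeta|\le1,\ (w,d)\in Q\}.
\]
These sets are absolutely convex and lie in $(1+2\delta)B_X$. Let $\tn\cdot$ be the norm whose unit ball is $B\coloneqq\overline{\co}\bigl(B_X\cup\bigcup_nC_n\bigr)$.

Consider the operators $T_n\coloneqq(\varphi+\lambda\varphi_n)\otimes\one+\lambda T$. We have $\norm{T_n}\le1+\delta$ and
\[
T_n\bigl(\zeta a_m+\lambda(w+\eta_md)\bigr)=\zeta(1+\delta+\lambda^2\delta_{nm})\one+\lambda^2\eta_mTd .
\]
With $\beta\coloneqq1+\delta+\lambda^2$, it follows that
\begin{gather}
\norm{T_nx}\le\beta-\lambda^2/2\qquad\text{for } x\in B_X\cup\bigcup_{m\ne n}C_m,\label{eq:others}\\
\beta=\norm{T_na_n}\le\tn{T_n}\le\beta+2\lambda^2\eta_n .\label{eq:almost}
\end{gather}
Moreover $\tn{a_n}=1$, because $|\varphi+\lambda\varphi_n|\le\beta$ on $B$, with equality at $a_n\in B$.

Let
\[
\eps\coloneqq\min\Bigl\{\frac{\lambda^2}8,\ \frac{\lambda}{16\kappa},\ \frac{\lambda\theta}{288}\Bigr\},
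\]
and let $n$ be so large that $\eta_n\kappa\le\theta/32$. We claim that no $S$ with $\tn{S-T_n}\le\eps$ attains its norm at a point $u\in B$ with $\tn{u-a_n}\le\eps$. Suppose that one does. Since $\tn S\ge\beta-\eps$, \eqref{eq:others} and $(*)$ give $u\in\overline{C_n}$. As $\norm{u-a_n}\le2\eps$, the point $u$ is a limit of points
\[
u'=\zeta a_n+\lambda(w+\eta_nd)\in C_n\qquad\text{with}\qquad\norm{u'-a_n}\le3\eps .
\]
Applying $\varphi$ to $u'-a_n$ we get $|\zeta-1|\le3\eps$. Since $\norm{a_n}\le2$, this gives $\lambda\norm w\le9\eps+\lambda\eta_n\kappa$, and so $\norm w\le\theta/16$. Also $T_nd_{s,t}=\lambda Td_{s,t}$, whence
\[
\norm{\lambda^{-1}Sd_{s,t}-Td_{s,t}}\le\eps\kappa/\lambda\le1/16 .
\]
We may therefore apply the Basic Lemma with $y=\lambda^{-2}\zeta Sa_n$, $\eta=\eta_n$, $S_1=\lambda^{-1}S|_W$ and $S_2=\lambda^{-1}S$. Here $M\le\lambda^{-2}\tn S$, because $C_n\subset B$. We obtain
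\[
\norm{Su'}\le\tn S-\lambda^2\eta_n/5 .
\]
Letting $u'\to u$ gives a contradiction, and the claim follows.

By \eqref{eq:almost}, $\tn{T_n}\to\beta$ and $\norm{T_na_n}/\tn{T_n}\to1$. As $\eps$ does not depend on $n$, the operators $T_n/\tn{T_n}$ and the points $a_n$ show that the BPB property fails.
\end{proof}

If there is room to add the copies of $Q$ to each other, even density fails.

\begin{lem}\label{lem:densityfails}
Let $i\colon c_0(E)\to X$ be an isomorphic embedding, and let $i_0,i_1,\ldots\colon E\to X$ be its restrictions to the coordinates. Let $A\in L(X,Y)$ be such that $Ai_0$ is not Asplund. Then there are a compact $K$, an operator $R\in L(Y,C(K))$ and an equivalent norm on $X$ for which $RA$ is not a limit of norm attaining operators. If $Y$ is separable, one can take $K=\Delta$.
\end{lem}

\begin{proof}
We use the notation of Section 2 for the operator $Ai_0\colon E\to Y$. Thus $T=RAi_0$ and $Q\subset W\times E$. The set
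\[
C\coloneqq\Bigl\{\sum_{n=1}^N\bigl(i_nw_n+2^{-n}i_0d_n\bigr):N\in\N,\ (w_n,d_n)\in Q\Bigr\}
\]
is bounded and absolutely convex. For any pair $(s,t)$ it contains $i_1w_{c(s,t)}$ and $i_1w_{c(s,t)}+\frac12i_0d_{s,t}$, whose images under $RA$ are at distance one. Hence $\sup_{x\in C}\norm{RAx}\ge1/2$. Choose $r>0$ with $r\norm{RA}\le1/4$, and let $\tn\cdot$ be the norm whose unit ball is $\overline{\co}(C\cup rB_X)$. Put
\[
\eps\coloneqq\min\Bigl\{\frac1{10},\ \frac r{16\kappa\norm{i_0}}\Bigr\}.
\]

Suppose that $\tn{S-RA}\le\eps$ and that $S$ attains its norm at a point $u$ of the new ball. By $(*)$, $u\in\overline C$. In particular $u=i(u_0,u_1,\dots)$ with $\norm{u_n}\to0$. Fix $n\ge1$ with $\norm{u_n}<\theta/16$. Let
\[
u'=\sum_{m=1}^N\bigl(i_mw_m+2^{-m}i_0d_m\bigr)\in C
\]
be close to $u$; adding zero terms, we may assume that $N\ge n$. If $u'$ is close enough, then $\norm{w_n}<\theta/16$. Also $\norm{(Si_0-T)d_{s,t}}\le\eps\kappa\norm{i_0}/r\le1/16$ for all pairs. Apply the Basic Lemma with
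\[
y=S(u'-i_nw_n-2^{-n}i_0d_n),\qquad\eta=2^{-n},\qquad S_1=Si_n|_W,\qquad S_2=Si_0 .
\]
Replacing $(w_n,d_n)$ by any other element of $Q$ leaves $u'$ in $C$, so $M\le\tn S$. Hence $\norm{Su'}\le\tn S-2^{-n}/5$. Letting $u'\to u$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:spaces}]
If $X$ is Asplund, then so is $c_0(X)$, and (ii) and (v) follow from Theorem~\ref{theo:known}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Suppose that $X$ is not Asplund. By Theorem~\ref{theo:stegall}, no isomorphic embedding of $X$ is an Asplund operator. So Lemma~\ref{lem:bpbfails}, applied to the identity of $X$, shows that (iv) fails. Lemma~\ref{lem:densityfails}, applied to the identity of $c_0(X)$, shows that (v) fails. If $X$ is separable, both lemmas give $K=\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ideals}]
The implication (i)$\Rightarrow$(ii) is part of Theorem~\ref{theo:known}, and (ii)$\Rightarrow$(iii) is clear. Suppose that $A_0\in\mathcal I(E,Y)$ is not Asplund. Define $A\colon c_0(E)\to Y$ by $A(u_0,u_1,\dots)=A_0u_0$. The operator $RA$ given by Lemma~\ref{lem:densityfails} belongs to $\mathcal I$, so (iii) fails.
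\end{proof}

For the single range $C(\Delta)$ and an arbitrary domain, we find that the flatness hypothesis of Theorem~\ref{theo:known} is exactly the right one.

\begin{cor}
Let $X$ be a Banach space and let $\Gamma=\{\delta_t:t\in\Delta\}$. The following are equivalent:
\begin{enumerate}
\item $(Z,C(\Delta))$ has the BPB property for every $Z$ isomorphic to $X$;
\item every operator from $X$ into $C(\Delta)$ is Asplund;
\item every operator from $X$ into $C(\Delta)$ is $\Gamma$-flat.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{lem:bpbfails} with $Y=C(\Delta)$ gives (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) follow from Theorem~\ref{theo:known}, since $\Gamma$-flatness is not affected by renorming the domain.
\end{proof}

\section{Banach spaces with the Asplund point of continuity property}

We turn to the density of norm attaining operators on a fixed space. Recall that $X$ has the \emph{point of continuity property} (PCP) if $(B_X,w)$ is fragmented. This is strictly weaker than the Radon--Nikod\'ym property \cite{BR}. We weaken it further by letting Asplund operators play the role of functionals.

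\begin{defi}
The \emph{Asplund topology} $\tau_A$ of $X$ is the locally convex topology with basic neighbourhoods of zero $\{x\in X:\norm{Ax}<1\}$, where $A$ runs over all Asplund operators defined on $X$. We say that $X$ has the \emph{Asplund point of continuity property} (APCP) if $(B_X,\tau_A)$ is fragmented.
\end{defi}

These sets do form a basis, because $x\mapsto(A_1x,A_2x)$ is Asplund whenever $A_1$ and $A_2$ are. The topology $\tau_A$ lies between the weak and the norm topologies, and every operator is continuous for the Asplund topologies of its domain and range.

\begin{pro}\label{pro:apcp}
Asplund spaces and spaces with the PCP have the APCP. The APCP passes to isomorphic copies, closed subspaces, finite products, and $\ell_p$-sums for $1\le p<\infty$.
\end{pro}

\begin{proof}
On an Asplund space $\tau_A$ is the norm topology, and the statement about the PCP is clear. For isomorphic copies, subspaces and finite products, use the $\tau_A$-continuity of embeddings and coordinate projections, treating one coordinate after another. Let $H$ be a non-empty bounded subset of an $\ell_p$-sum, let $\alpha=\sup_{x\in H}\norm x$ and let $\eps>0$. For a suitable projection $P$ onto finitely many coordinates, the relatively weakly open set
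\[
H'=\{x\in H:\norm{Px}^p>\alpha^p-\eps^p\}
\]
is non-empty. On it $\norm{x-Px}<\eps$. Applying the case of finite products to $P(H')$, we find a non-empty relatively $\tau_A$-open subset of $H'$ of diameter at most $3\eps$.
\end{proof}

In what follows $\alg$ denotes either a complex uniform algebra, for instance a complex $C(K)$, or a real space $C(K)$.

\begin{theo}\label{theo:density}
If $X$ has the APCP, then $\NA(X,\alg)$ is dense in $L(X,\alg)$.
\end{theo}

For $T\in L(X,\alg)$ and $u\in B_X$ put $D(T,u)\coloneqq\norm T-\norm{Tu}$. The following preliminary result holds for all spaces and all operators. It is an approximate BPB theorem in which the displacement of the point is controlled only through a prescribed Asplund operator. Its proof combines the penalization behind the Bishop--Phelps theorem, the usual argument with minimal upper semicontinuous maps (see \cite{Fab}), and localization by peak functions as in \cite{ACK,CGK}.

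\begin{lem}\label{lem:step}
Let $X$ be any Banach space, $0<\eps\le1$, $T\in L(X,\alg)$ and $u\in B_X$, with $D(T,u)<\eps^2$. For every Asplund operator $A\in L(X,Z)$ and every $\eta>0$ there are $S\in L(X,\alg)$, $v\in B_X$ and $b\in X$ such that
\[
D(S,v)<\eta,\qquad\norm{S-T}<13\eps,\qquad\norm b+\norm{A(u-v-b)}<\eps .
\]
\end{lem}

\begin{proof}
We regard $\alg$ as a subalgebra of $C(K)$, where $K$ is its Shilov boundary. Then for every non-empty open $V\subset K$ there are $f\in\alg$ and $s_0\in V$ with
\begin{equation}\label{eq:peak}
f(s_0)=\norm f=1,\qquad|f|\le1/2\ \text{ on }K\setminus V .
\end{equation}
(Use the minimality of the boundary, normalize, and take a power.) Write $k(s)=T^*\delta_s$. Fix $\gamma$ and $\sigma>0$ with $D(T,u)<\gamma$, $\gamma+\sigma<\eps^2$ and $4\sigma<\eta$. Multiplying $T$ by a unimodular scalar, we may assume that the open set
\[
V_0\coloneqq\{s\in K:\re k(s)(u)>\norm T-\gamma\}
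\]
is non-empty. Consider the seminorm $p(x)\coloneqq\inf_{b\in X}(\norm b+\norm{A(x-b)})$ and the $w^*$-compact convex set $H\coloneqq\{g\in X^*:|g|\le\eps p\}$. By the Hahn--Banach theorem, $H\subset\eps B_{X^*}\cap\eps A^*(B_{Z^*})$. So $(H,w^*)$ is fragmented, by Theorem~\ref{theo:stegall}.

\emph{Choice of $v$.} Let
\[
m\coloneqq\sup\{\re k(s)(y-u)-\eps p(y-u):s\in V_0,\ y\in B_X\}.
\]
Then $0\le m\le\gamma$. Choose $v\in B_X$ and a non-empty open set $V_1\subset V_0$ such that
\begin{equation}\label{eq:v}
\re k(s)(v-u)-\eps p(v-u)>m-\sigma\qquad(s\in V_1).
\end{equation}
It follows that $\eps p(v-u)<\gamma+\sigma<\eps^2$. Thus $p(u-v)<\eps$, which provides the vector $b$.

\emph{Choice of a functional.} For $s\in K$ put
\[
\Lambda(s)\coloneqq\{g\in H:\re(k(s)+g)(y-u)\le m\text{ for all }y\in B_X\}.
\]
The graph of $\Lambda$ is closed in $K\times H$. For $s\in V_1$, the minimax theorem \cite{Fan} gives
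\[
\min_{g\in H}\sup_{y\in B_X}\re(k(s)+g)(y-u)=\sup_{y\in B_X}\bigl(\re k(s)(y-u)-\eps p(y-u)\bigr)\le m,
\]
so $\Lambda(s)\neq\emptyset$. For $s\in V_1$ and $g\in\Lambda(s)$ we deduce from \eqref{eq:v} that
\begin{equation}\label{eq:gap}
\norm{k(s)+g}\le m+\re(k(s)+g)(u)<\re(k(s)+g)(v)+\sigma .
\end{equation}

Let $F\subset H$ be a minimal $w^*$-closed set which meets $\Lambda(s)$ for every $s\in V_1$. Choose a non-empty relatively $w^*$-open set $O\subset F$ of diameter less than $\sigma$, and fix $g_0\in O$. The set
\[
V_2\coloneqq\{s\in V_1:\Lambda(s)\cap(F\setminus O)=\emptyset\}
\]
is non-empty by the minimality of $F$. It is open, since $\Lambda$ has closed graph and $F\setminus O$ is compact. For $s\in V_2$ the set $\Lambda(s)$ meets $O$, so \eqref{eq:gap} yields
\begin{equation}\label{eq:gap2}
\norm{k(s)+g_0}<\re(k(s)+g_0)(v)+3\sigma\qquad(s\in V_2).
\end{equation}

\emph{Choice of $S$.} Let $T'\coloneqq T+g_0\otimes\one$ and $M\coloneqq\sup_{s\in V_2}\norm{k(s)+g_0}$. Since $\norm{g_0}\le\eps$ and $V_2\subset V_0$, we have
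\[
0\le\norm{T'}-M\le\gamma+2\eps<3\eps .
\]
If $2M\le\norm{T'}$, then $\norm{T'}<6\eps$, and $S=0$ will do. Otherwise let $\lambda\coloneqq2(1-M/\norm{T'})\in[0,1)$. The set $V\coloneqq\{s\in V_2:\norm{k(s)+g_0}>M-\sigma\}$ is non-empty and open. Take $f$ and $s_0$ as in \eqref{eq:peak}, and define
\[
Sx\coloneqq(1-\lambda+\lambda f)\,T'x .
\]
Then $\norm{S^*\delta_s}\le M$ for $s\in V$, and $\norm{S^*\delta_s}\le(1-\lambda/2)\norm{T'}=M$ for $s\notin V$. So $\norm S\le M$. By \eqref{eq:gap2}, $|Sv(s_0)|>M-4\sigma$, and hence $D(S,v)<\eta$. Finally,
\[
\norm{S-T}\le\eps+2\lambda\norm{T'}=\eps+4(\norm{T'}-M)<13\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:density}]
Equip $\mathcal Z\coloneqq L(X,\alg)\times X$ with the complete norm $\norm{(S,x)}=\max\{\norm S/13,\norm x\}$. Let $\tau$ be the product of the norm topology of $L(X,\alg)$ and $\tau_A$. On the closed set $\mathcal M\coloneqq L(X,\alg)\times B_X$ consider the continuous function $h\coloneqq\sqrt D$. For $0<\delta\le1$ put
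\[
\Sigma_\delta\coloneqq\{z\in\mathcal Z:\norm{z-\mu}+h(\mu)<\delta\text{ for some }\mu\in\mathcal M\}.
\]
A non-empty relatively $\tau$-open subset of $\Sigma_\delta$ will be called a \emph{$\delta$-piece}. We need two facts.

\smallskip
(a) \emph{Every $\delta$-piece contains a $\delta$-piece of diameter less than $\delta$.}

Indeed, first restrict the operator coordinate to a small open ball. Then apply the APCP to the set of second coordinates, which lies in $2B_X$.

\smallskip
(b) \emph{For every $\delta$-piece $F$ there are $0<\delta'\le\delta/2$, a $\delta'$-piece $F'$ and $c\in\mathcal Z$ with $\norm c<\delta$ and $F'+c\subset F$.}

Write $F=N\cap\Sigma_\delta$ with $N$ $\tau$-open, and pick $z\in F$. There are $\mu=(T,u)\in\mathcal M$, $\eps>h(\mu)$ and $0<\delta'\le\delta/2$ with
\[
\norm{z-\mu}+\eps+\delta'<\delta .
\]
Choose an Asplund operator $A$ on $X$ such that $z+(0,x)\in N$ whenever $\norm{Ax}<1$. Let $S$, $v$ and $b$ be given by Lemma~\ref{lem:step} with $\eta=(\delta')^2$. Put
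\[
\mu'\coloneqq(S,v)\in\Sigma_{\delta'},\qquad c\coloneqq z-\mu+(T-S,b).
\]
Then $\norm c<\delta-\delta'$, so $\Sigma_{\delta'}+c\subset\Sigma_\delta$. Moreover $\mu'+c=z+(0,v-u+b)\in N$. Thus $F'\coloneqq(N-c)\cap\Sigma_{\delta'}$ contains $\mu'$, and (b) follows.

\smallskip
Now let $T_0\in L(X,\alg)$ and $0<\delta_1\le1$. The set
\[
F_0\coloneqq\{(S,x)\in\Sigma_{\delta_1}:\norm{S-T_0}<\delta_1\}
\]
is a $\delta_1$-piece, since it contains $(T_0,u)$ for every $u\in B_X$ with $D(T_0,u)<\delta_1^2$. Applying (a) and (b) alternately, we obtain numbers $\delta_{n+1}\le\delta_n/2$, $\delta_n$-pieces $F_n$ of diameter less than $\delta_n$, and vectors $c_n$, such that
\[
F_1\subset F_0,\qquad\norm{c_n}<\delta_n,\qquad F_{n+1}+c_n\subset F_n\qquad(n\ge1).
\]
Pick $z_n\in F_n$. Then $\norm{z_{n+1}-z_n}<2\delta_n$, so $(z_n)$ converges to some $z=(S,u)$ with $\norm{z-z_1}\le4\delta_1$. Each $z_n$ is within $\delta_n$ of a point $\mu_n\in\mathcal M$ with $h(\mu_n)<\delta_n$. Hence $z\in\mathcal M$ and $h(z)=0$, that is, $S$ attains its norm. Since $\norm{S-T_0}\le53\delta_1$, the theorem is proved.
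\end{proof}

Combining Theorem~\ref{theo:density} with the results of Section 3 gives the following.

\begin{cor}\label{cor:final}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X$ embeds isomorphically into an $\ell_1$-sum of spaces each of which is Asplund or has the PCP, then $\NA(X,\alg)$ is dense for every $\alg$. This applies to every renorming of $c_0\oplus\ell_1$ and of $\ell_1(c_0)$.
\item If $X$ contains an isomorphic copy of $c_0(E)$ with $E$ not Asplund, for instance of $c_0(\ell_1)$, then $\NA(X,C(K))$ fails to be dense for some compact $K$ and some equivalent norm on $X$.
\item If $X$ is separable, has the APCP and is not Asplund, for instance $X=\ell_1$, then $\NA(X,C(\Delta))$ is dense for every equivalent norm, but $(X,C(\Delta))$ fails the BPB property for a dense set of equivalent norms.
\item A compact space $L$ is scattered if and only if $\NA(Z,C(K))$ is dense for every $Z$ isomorphic to $C(L)$ and every compact $K$.
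\end{enumerate}
\end{cor}

\begin{proof}
Statement (i) follows from Proposition~\ref{pro:apcp} and Theorem~\ref{theo:density}. Statement (ii) is Lemma~\ref{lem:densityfails} for the identity of $X$. For (iii), use Theorem~\ref{theo:density} and apply Lemma~\ref{lem:bpbfails} to each equivalent norm. For (iv), recall that $C(L)$ is Asplund when $L$ is scattered. Otherwise it contains $C[0,1]$, and hence $c_0(\ell_1)$.
\end{proof}

Two questions remain. First, while the isomorphic problem for the BPB property into the spaces $C(K)$ is settled by Theorem~\ref{theo:spaces}, the one for density is not: we do not claim that the APCP is necessary in Theorem~\ref{theo:density}. It is necessary within the spaces of the form $c_0(E)$ or $C(L)$, by Corollary~\ref{cor:final}. Second, our construction uses clopen sets in an essential way, and we do not know whether $\Delta$ can be replaced by $[0,1]$ in the separable case of Theorem~\ref{theo:spaces}.

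\end{document}
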